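\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Alt}{Alt}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Sha}{Sha}\DeclareMathOperator{\disc}{disc}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}
\newcommand{\sG}{\mathscr G}\newcommand{\cA}{\mathcal A}
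\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}\newcommand{\Mor}{M^{\rm or}}
\newcommand{\ee}{\mathbf e}
\newcommand{\gsum}{\sideset{}{'}\sum}

\title{A Random Group with Poitou--Tate Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberts modeled the absolute Galois group of a number field $K$ by a random group with local data. That model has no reciprocity law, and it reproduces Malle's conjecture even where the conjecture is false. For each $n$ we construct a random group with local data which lies over $\Gal(K(\mu_{n^\infty})/K)$ and whose moments are sums over Brauer groups. Wild ramification, real places and the prime $2$ are all allowed. Almost surely, this group satisfies Chebotarev density, reciprocity and Poitou--Tate duality. For finite groups of order dividing a power of $n$, it almost surely satisfies Malle's conjecture with the corrected power of the logarithm and the Loughran--Santens constant, the Brauer--Manin criterion for the Grunwald problem, and the moment conjectures of class group statistics. Its existence rests on a positivity theorem for Gauss sums over local fields.
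\end{abstract}

\maketitle

\section{Introduction}

Many conjectures in arithmetic statistics predict the number of surjections from the absolute Galois group $G_K$ of a number field onto a finite group. The basic example is due to Malle \cite{Mal}: for a transitive group $G_0\subseteq S_d$,
\[
\#\{f\in\Surj(G_K,G_0):|\disc f|\le X\}\sim cX^{1/a}(\log X)^{b-1},
\]
where $a$ is the minimal index of a nontrivial element and $b$ is the number of $K$-conjugacy classes of that index.

Alberts \cite{Alb} proposed testing such predictions on a \emph{random group with local data}, that is, a random profinite group receiving a homomorphism from each local Galois group $G_v$ of $K$. In his model nothing ties the places together. In \cite[Section 7]{Alb} he lists five sources of difficulty for the resulting heuristic: orderings whose minimal elements do not generate, the local-global principle for central embedding problems, extra roots of unity, the Grunwald problem, and unfair counting functions. He asks for a refined model, and in particular whether one can recover T\"urkelli's correction to $b$. We construct a model that accounts for all five. It does so by satisfying the global duality theorems that hold for $G_K$.

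Fix an integer $n\ge2$ and a finite Galois extension $L/K$; one may take $L=K$. Put $\mu=\mu_{n^\infty}$ and $\Gamma=\Gal(L(\mu)/K)$. This is the part of $G_K$ that is kept in the model. An \emph{$n$-group} is a finite group of order dividing a power of $n$. An \emph{extension of $\Gamma$} is a surjection $G\to\Gamma$ whose kernel $N$ is an $n$-group, and a \emph{lift at $v$} is a lift $\psi_v:G_v\to G$ of $G_v\to\Gamma$. Let $S_0$ consist of the places that are infinite, divide $n$, or ramify in $L$. The letter $S$ denotes a finite set of places containing $S_0$.

The \emph{Brauer group} $\Br(G)$ is $H^2$ of the quotient of cochain complexes $C^\bullet(G,\mu)/C^\bullet(\Gamma,\mu)$. It is finite. Put $\widetilde G=G\times_\Gamma G_{K,S_0}$. Since $H^3(G_{K,S_0},\mu)=0$, each $\fb\in\Br(G)$ is represented by a class in $H^2(\widetilde G,\mu)$, which we fix. Pulling it back along a lift $\psi_v$ gives a local invariant $\inv_v\fb(\psi_v)\in\Q/\Z$. The sum of these over $v\in S$ is independent of the representative. Write $N^\vee=\Hom(N,\mu)$ and $\ee(x)=e^{2\pi ix}$.

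\begin{theorem}\label{thm:exist}
There is a random profinite group $\sG$, an inverse limit of extensions of $\Gamma$, with lifts $\phi_v:G_v\to\sG$ at all places, such that the following hold. Every finite quotient of $\sG$ is unramified at almost all places. For every extension $G$ of $\Gamma$, every $S$ and all lifts $(\psi_v)_{v\in S}$, the expected number of surjections $f:\sG\to G$ over $\Gamma$ that are unramified outside $S$ and satisfy $f\phi_v=\psi_v$ for $v\in S$ is
\begin{equation}\label{eq:moment}
\frac{|N|^{1-|S|}}{|H^0(\Gamma,N^\vee)|}\sum_{\fb\in\Br(G)}\ee\Big(\sum_{v\in S}\inv_v\fb(\psi_v)\Big).
\end{equation}
\end{theorem}

For $G=N\times\Gamma$, the term $\fb=0$ of \eqref{eq:moment} is the moment in \cite[Theorem 1.1]{Alb}. From now on $\sG$ is the group constructed in Section \ref{sec:construct}. Only reciprocity is visible in its moments, but the rest of global duality holds as well.

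\begin{theorem}\label{thm:duality}
Almost surely, the following hold for every finite $\sG$-module $V$ that is an $n$-group.
\begin{enumerate}
\item[(i)] The Frobenius classes are equidistributed in every finite quotient of $\sG$.
\item[(ii)] The local invariants of any class in $H^2(\sG,\mu)$ have sum zero.
\item[(iii)] There is a Poitou--Tate exact sequence, with Tate cohomology at infinite places,
\begin{align*}
0&\to H^0(\sG,V)\to\textstyle\prod_vH^0(G_v,V)\to H^2(\sG,V^\vee)^*\\
&\to H^1(\sG,V)\to\textstyle\prod'_vH^1(G_v,V)\to H^1(\sG,V^\vee)^*\\
&\to H^2(\sG,V)\to\textstyle\bigoplus_vH^2(G_v,V)\to H^0(\sG,V^\vee)^*\to0.
\end{align*}
\item[(iv)] For subgroups $\Lambda_v\subseteq H^1(G_v,V)$, almost all equal to the unramified subgroup, the Selmer groups are finite and satisfy the Greenberg--Wiles formula
\[
\frac{|H^1_\Lambda(\sG,V)|}{|H^1_{\Lambda^\perp}(\sG,V^\vee)|}=\frac{|H^0(\sG,V)|}{|H^0(\sG,V^\vee)|}\prod_v\frac{|\Lambda_v|}{|V^{G_v}|}.
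\]
\end{enumerate}
\end{theorem}

A homomorphism $\sG\to S_d$ has a discriminant, defined place by place, so Malle's counting problem makes sense for $\sG$.

\begin{theorem}\label{thm:malle}
Let $G_0\subseteq S_d$ be a nontrivial transitive $n$-group, with Malle's invariants $a$ and $b$. Almost surely:
\begin{enumerate}
\item[(i)] There is a (random) constant $C>0$ such that
\[
\#\{f\in\Surj(\sG,G_0):|\disc f|\le X\}\sim CX^{1/a}(\log X)^{b^*-1},
\]
where $b^*\ge b$ is the T\"urkelli--Wang exponent \eqref{eq:bstar}.
\item[(ii)] Suppose that $G_0$ is generated by its set $\cC$ of minimal index elements. Then the number of those $f$ for which $\sG\to G_0\times\Gamma$ is onto is asymptotic to $cX^{1/a}(\log X)^{b-1}$, where $c>0$ is the Loughran--Santens constant
\[
\frac{|G_0|}{|\Hom(G_0,K^\times)|\,a^{b-1}(b-1)!}\sum_{\fb}\lim_{s\to1^+}(s-1)^b\prod_v\frac1{|G_0|}\sum_{\psi:G_v\to G_0}\frac{\ee(\inv_v\fb(\psi))}{|\disc\psi|^{s/a}}.
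\]
Here $\fb$ runs over the classes in $\Br(G_0\times\Gamma)$ with no residue along $\cC$.
\end{enumerate}
\end{theorem}

This follows from Theorem \ref{thm:count}, which treats any extension of $\Gamma$, general orderings, local conditions and restricted ramification types. We also deduce that the Brauer--Manin obstruction is almost surely the only one to the Grunwald problem for $\sG$ (Corollary \ref{cor:grunwald}), and that the class groups and unramified Galois groups inside $\sG$ almost surely have their conjectured moments (Corollary \ref{cor:class}).

These are theorems about a model, and we prove no new count of number fields. They do show that the refined conjectures are consistent with each other and with global duality. No counterexample to them can be derived using only the local Galois groups, the properties in Theorem \ref{thm:duality}, and knowledge of $L(\mu)/K$, however large $L$ and $n$ are taken.

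\subsection{Historical Background and Motivation}

Kl\"uners \cite{Klu} showed that Malle's $b$ can be too small because of cyclotomic subfields, and Koymans--Pagano \cite{KP} found such examples for the product of ramified primes. T\"urkelli \cite{Tur} proposed a correction, which Wang \cite{Wan} refined by taking embedding problems into account. Bhargava \cite{Bha} predicted an Euler product for the constant when $G_0=S_d$, while Wood \cite{Woo10} showed that this can fail for abelian groups. Loughran--Santens \cite{LS24,LS26} explained these phenomena through Brauer groups of classifying stacks and conjectured a general leading constant. Santens \cite{San} proved their conjecture for tame groups over function fields with large constant field. We take Brauer groups and residues from their work.

On the side of random groups, Liu--Wood--Zureick-Brown \cite{LWZB} modeled unramified extensions away from roots of unity by generators and random relations. The work closest to ours is that of Sawin--Wood. They constructed distributions from moments by M\"obius inversion \cite{SW22}, first for $3$-manifold groups \cite{SW24}, using the moments of Dunfield--Thurston \cite{DT}. In \cite{SW26} they did so for the prime-to-$|\Delta|$ unramified Galois groups of $\Delta$-extensions, in the presence of roots of unity. Three ideas used here are theirs: adding an orientation in degree $3$, inverting over semisimple extensions, and evaluating the result with the Hochschild--Serre spectral sequence. Duality properties also appear in their work as the conditions for a probability to be nonzero.

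Our groups carry all of their ramification, with no coprimality condition, and this raises two problems. First, local cohomology enters the M\"obius sums as a quadratic space, of the kind used by Poonen--Rains \cite{PR}, and the signs of the sums depend on the sign of its Gauss sum. We determine that sign in Theorem \ref{thm:gauss}. Second, the M\"obius sums need not converge, so the existence theorem of \cite{SW22} is not available. We sum them by Abel's method and verify the moments directly. We do not claim that the moments determine the law of $\sG$.

The integer $n$ is fixed for a reason. The field $\Q(\mu_\infty)$ is the maximal abelian extension of $\Q$, so with all roots of unity in the base, the abelian fields would no longer be random.

\subsection{Layout of the Paper}

Section \ref{sec:category} defines oriented groups with local data and their relative moments. Section \ref{sec:gauss} proves the local positivity theorem. Theorem \ref{thm:exist} is proven in Section \ref{sec:construct} and Theorem \ref{thm:duality} in Section \ref{sec:duality}. Section \ref{sec:count} contains the general counting theorem, and Section \ref{sec:predictions} applies it to the difficulties listed above and to class groups.

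\subsection{Notation}
\begin{align*}
G_v,\ I_v&=\text{the local Galois and inertia groups, with $I_v=G_v$ for $v\mid\infty$}\\
G_{K,S}&=\text{the Galois group of the maximal extension unramified outside $S$}\\
|v|&=\text{the norm of a finite place}\\
A^*&=\Hom(A,\Q/\Z)\\
P^i(V)&=\textstyle\bigoplus_{v\in S}H^i(G_v,V)\text{, with ordinary cohomology at all places}
\end{align*}
We fix embeddings $G_v\hookrightarrow G_K$. Homomorphisms and cochains are continuous. Modules denoted $V$ or $W$ are $n$-groups. We use local duality, and global duality for actual number fields, as in \cite[Chapters VII--IX]{NSW}.

\section{The category of oriented groups with local data}\label{sec:category}

In this section we extend \eqref{eq:moment} to a relative moment that is multiplicative in towers.

\begin{definition}
An \textbf{$S$-group} is an extension $G$ of $\Gamma$ with a lift $\psi_v$ at each $v\in S$. A morphism is a homomorphism over $\Gamma$ respecting the lifts. We write $J/F$ for a surjective morphism $J\to F$ and call it an extension of $F$.
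\end{definition}

An $S$-group has a procyclic open subgroup, so its cohomology with finite coefficients is finite. Let $H^i_c(G,V)$ be the cohomology of the shifted cone of $C^\bullet(G,V)\to\bigoplus_{v\in S}C^\bullet(G_v,V)$. Thus $H^0_c=0$, and there is an exact sequence
\[
\cdots\to P^{i-1}(V)\to H^i_c(G,V)\to H^i(G,V)\to P^i(V)\to\cdots.
\]
By \cite[8.6.10]{NSW}, $H^3(G_{K,S},\mu)=\bigoplus_{v\text{ real}}H^3(G_v,\mu)=0$. Hence $H^3_c(G_{K,S},\mu)$ is a quotient of $P^2(\mu)$, and $\sum\inv_v$ defines a character of it. Let $\tau_\Gamma$ be the induced character of $H^3_c(\Gamma,\mu)$.

\begin{definition}
An \textbf{orientation} of an $S$-group $G$ is a character $\tau$ of $H^3_c(G,\mu)$ that induces $\tau_\Gamma$. Morphisms of oriented groups must respect orientations.
\end{definition}

An orientation restricts to $\sum\inv_v$ on $P^2(\mu)$. So it implies reciprocity for $H^2(G,\mu)$, and it gives cup product pairings $H^i_c(G,V)\times H^{3-i}(G,V^\vee)\to\Q/\Z$ compatible with local duality.

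Let $F$ be oriented and let $J/F$ have kernel $N$. Let $B^i(J/F)$ be the cohomology of $C^\bullet(J,\mu)/C^\bullet(F,\mu)$. The Hochschild--Serre spectral sequence, with its bottom row removed, shows that these groups are finite, that $B^1=H^0(F,N^\vee)$, and that there is an exact sequence
\begin{equation}\label{eq:HS}
0\to H^1(F,N^\vee)\to B^2(J/F)\to H^2(N,\mu)^F\xrightarrow{d}H^2(F,N^\vee).
\end{equation}
As $J$ and $F$ have the same local groups, there is also an exact sequence
\begin{equation}\label{eq:LES}
\cdots\to H^i_c(F,\mu)\to H^i_c(J,\mu)\to B^i(J/F)\to H^{i+1}_c(F,\mu)\to\cdots.
\end{equation}
Composing its connecting map with $\tau$ gives a character $\omega$ of $B^2(J/F)$, and $\tau$ extends to $J$ exactly when $\omega=0$. We choose signs so that $\omega$ is the sum of the local invariants on classes coming from $H^2(J,\mu)$. Define
\[
M(J/F)=\frac{|N|^{1-|S|}}{|B^1(J/F)|}\sum_{\fb\in B^2(J/F)}\ee(\omega(\fb)).
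\]
Pulling back to $G_{K,S}$ shows that $M(G/\Gamma)$ is \eqref{eq:moment}. If $J$ has an orientation extending $\tau$, let $\Mor(J/F)$ be $M(J/F)$ divided by the number of such orientations.

\begin{lemma}\label{lem:mult}
\begin{enumerate}
\item[(a)] $\Mor(J/F)=\Mor(J/E)\Mor(E/F)$ in a tower of oriented groups.
\item[(b)] For $J_1/F$ and $J_2/F$ with kernels $N_1,N_2$, the commutator pairing gives an exact sequence
\[
0\to B^2(J_1/F)\oplus B^2(J_2/F)\to B^2(J_1\times_FJ_2/F)\to\Hom_F(N_1^{\rm ab}\otimes N_2^{\rm ab},\mu).
\]
If the last group is zero, then $M(J_1\times_FJ_2/F)=M(J_1/F)M(J_2/F)$.
\item[(c)] Let $S\subseteq S'$. The orientations of an $S'$-group unramified at $S'\setminus S$ correspond naturally to those of the underlying $S$-group. For such groups, passing from $S$ to $S'$ multiplies $M(J/F)$ and $\Mor(J/F)$ by $|N|^{-|S'\setminus S|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
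Let $\iota_i$ be the order of the cokernel of $H^i_c(F,\mu)\to H^i_c(J,\mu)$ divided by the order of its kernel. It is multiplicative in towers, and \eqref{eq:LES} gives $\Mor(J/F)=|N|^{1-|S|}\iota_2/(\iota_1\iota_3)$. This proves (a).

For (b), compare spectral sequences. The split injection $H^j(N_1,\mu)\oplus H^j(N_2,\mu)\to H^j(N_1\times N_2,\mu)$ has cokernel $0$ for $j=1$ and $\Hom(N_1^{\rm ab}\otimes N_2^{\rm ab},\mu)$ for $j=2$.

For (c), let $S'=S\cup\{v\}$. Adjoining the local group $G_v/I_v=\hat\Z$ does not change $H^3_c$, since $\hat\Z$ has cohomological dimension $1$. This gives a natural splitting $H^3_{c,S'}(G,\mu)=H^3_{c,S}(G,\mu)\oplus H^2(G_v,\mu)$, and an orientation is $\inv_v$ on the second summand. The two versions of $\tau_\Gamma$ correspond, because for $G_{K,S}$ both groups are generated by local classes. So $\omega$ is unchanged, and (c) follows.
\end{proof}

\section{Positivity of a local Gauss sum}\label{sec:gauss}

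This section is purely arithmetic. Let $k$ be a local field of characteristic zero and $p$ a prime. A \emph{symplectic module} is a finite $\F_p[G_k]$-module $V$ with a nondegenerate equivariant alternating form $\beta:V\times V\to\mu_p$. Let $\widetilde V$ be the central extension of $V$ by $\mu_{p^\infty}$ with commutator $\beta$. There is an exact sequence
\[
1\to V\to\Aut(\widetilde V)\to{\rm Sim}(V)\to1,\qquad{\rm Sim}(V)=\{(g,u)\in\GL(V)\times\Z_p^\times:g^*\beta=\beta^u\},
\]
where $V$ acts by inner automorphisms.

There is an extension of $\Aut(\widetilde V)$ by $\mu_{p^\infty}$ which contains $\widetilde V$ as the preimage of $V$ and acts on it tautologically. For odd $p$, write $\widetilde V=\mu_{p^\infty}\times V$ with cocycle $\beta^{1/2}$, and take $\widetilde V\rtimes{\rm Sim}(V)$. For $p=2$, realize $\widetilde V$ by scalars and Pauli matrices. The complex Clifford group is generated by $\mu_{2^\infty}$ and the Hadamard, phase and controlled-not matrices, and modulo scalars it is the group of automorphisms of $\widetilde V$ fixing the center \cite{NRS}. It is stable under $\Gal(\Q(\mu_{2^\infty})/\Q)=\Z_2^\times$, and we take the semidirect product. In both cases let $\theta\in H^2(\Aut(\widetilde V),\mu_{p^\infty})$ be the class of the extension.

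The action on $V$ and the cyclotomic character give a map $G_k\to{\rm Sim}(V)$. Put
\[
g(k,V)=\sum_\psi\ee(\inv\psi^*\theta),
\]
where $\psi$ runs over the $V$-conjugacy classes of its lifts to $\Aut(\widetilde V)$.

\begin{theorem}\label{thm:gauss}
For every $k$ and every symplectic module $V$, the number $g(k,V)$ is real and positive.
\end{theorem}

If lifts exist, their classes form a torsor under $H^1(k,V)$. Twisting $\psi$ by $x$ changes $\psi^*\theta$ by the image of $x$ under the connecting map of $\widetilde V$. This is a quadratic function of $x$ whose polar form is the cup product, up to sign \cite[Section 2]{PR}. By local duality $g(k,V)$ is then a nondegenerate Gauss sum, so it is nonzero. Put $s(k,V)=g(k,V)/|g(k,V)|$. We often use that a nondegenerate Gauss sum is positive if the quadratic function vanishes on a coset of a Lagrangian subgroup.

For odd $p$ there is a canonical lift, and the function is $\pm\frac12\inv(x\cup x)$. For $p=2$, a lift $\psi$ makes $G_k$ act semilinearly on the matrix algebra over $\bar k$ spanned by $\widetilde V$. The invariants form a central simple algebra $A_\psi$ of class $\pm\psi^*\theta$. Brauer classes and Witt groups of Heisenberg groups were studied by Polishchuk \cite{Pol}.

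\begin{lemma}\label{lem:witt}
Lifts always exist. The sign $s$ is multiplicative in orthogonal sums, and $s(k,\Ind V)=s(k',V)$ for a finite extension $k'/k$. If $U\subseteq V$ is an isotropic submodule, then $s(k,V)=s(k,U^\perp/U)$.
\end{lemma}

\begin{proof}
For existence we may take $p=2$. By local duality it suffices to show that the obstruction in $H^2(k,V)$ pairs trivially with each nonzero $u\in H^0(k,V)$. This pairing is the obstruction to extending the cyclotomic action to the preimage of $\langle u\rangle$ in $\widetilde V$. That preimage is $\mu_{2^\infty}\times\Z/2$, so the obstruction vanishes.

The next two assertions follow from Shapiro's lemma and $\inv\circ\,{\rm cor}=\inv$. For $p=2$, orthogonal sum and induction correspond to tensor product and corestriction of the algebras $A_\psi$.

Suppose now that $U=U^\perp$. We show that $s(k,V)=1$. For odd $p$, the image of $H^1(k,U)$ is Lagrangian. For $p=2$, a lift $\psi$ makes the preimage of $U$ an extension of $G_k$-modules, with a class $c_\psi\in H^1(k,\Hom(U,\mu_2))$. Twisting by $x\in H^1(k,U)$ preserves $c_\psi$ and changes $\psi^*\theta$ by $x\cup c_\psi$. Hence the terms with $c_\psi\ne0$ cancel. If $c_\psi=0$, then $U$ lifts to a stable subgroup of $\widetilde V$. The average of its elements is an idempotent of rank one in $A_\psi$, so $A_\psi$ is split. Thus $g(k,V)\ge0$ and $s(k,V)=1$.

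In general put $W=U^\perp/U$, and let $W^-$ carry the opposite form. Both $V\oplus W^-$ and $W\oplus W^-$ have Lagrangian submodules, so $s(k,V)=s(k,W)$.
\end{proof}

If $k$ is nonarchimedean with residue characteristic different from $p$ and inertia group $I$, then the unramified classes $H^1(G_k/I,V^I)$ form a Lagrangian. Indeed they are isotropic, and their number is $|H^0(k,V)|=|H^1(k,V)|^{1/2}$.

\begin{proof}[Proof of Theorem \ref{thm:gauss} for odd $p$]
If $k$ is archimedean then $H^1(k,V)=0$. So by the last remark we may assume that $k$ is $p$-adic. By Lemma \ref{lem:witt} we may assume that $V$ has no nonzero isotropic submodule. Then every simple submodule is nondegenerate, so $V$ is semisimple, and therefore tamely ramified.

Let $k'/k$ be unramified with Galois group $C$ of $p$-power order. The form on the uniserial module $\F_p[C]$ has an isotropic submodule of dimension $(|C|-1)/2$. Since $\Ind V=V\otimes\F_p[C]$, Lemma \ref{lem:witt} gives $s(k',V)=s(k,V)$ after scaling $\beta$ on one side by a constant depending only on $C$. We may therefore assume that the splitting field $E$ of $V\oplus\mu_p$ has Galois group $\Delta$ of order prime to $p$.

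Now $H^1(k,V)=(H^1(E,\F_p)\otimes V)^\Delta$, and its form is a nonzero multiple of the Hilbert symbol tensored with $\beta$. Taking $\Delta$-invariants preserves Lagrangians, so it suffices to find a $\Delta$-stable Lagrangian in $E^\times/E^{\times p}$. Let $U^i$ be the image of the $i$th unit group, and let $m=p\,v_E(p)/(p-1)$. Then $(U^i)^\perp=U^{m+1-i}$ for $1\le i\le m$, and $U^i=U^{i+1}$ if $p\mid i$ and $0<i<m$ \cite{Ngu}. If $m$ is odd, take $U^{(m+1)/2}$. If $m$ is even, then $p\mid m/2$, and we take $U^{m/2}$.
\end{proof}

For $p=2$ we combine an induction theorem with a passage to a global field, a strategy borrowed from Deligne's treatment of local constants \cite{Del}.

\begin{proof}[Proof of Theorem \ref{thm:gauss} for $p=2$]
The diagonal of $V\oplus V$ is Lagrangian, so $s=\pm1$. Any two symplectic forms on a simple module $W$ are isometric: they differ by a self-adjoint element of the finite field ${\rm End}(W)$, which has a self-adjoint square root. Lemma \ref{lem:witt} now gives
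\[
s(k,V)=\prod_Ws(k,W)^{[V:W]},
\]
over the simple modules $W$ admitting a symplectic form. In particular $s(k,V)=1$ if $G_k$ acts through a $2$-group, which covers archimedean $k$.

Let $\Delta$ be the image of $\rho:G_k\to{\rm Sp}(V)$. By Solomon's theorem \cite[Theorem 8.10]{Isa}, an odd multiple of the trivial character of $\Delta$ is an integral combination of permutation characters $\Ind_{C\rtimes P}^\Delta1$, with $C$ cyclic of odd order and $P$ a $2$-group. Tensoring this relation with $V$ reduces us to $\Delta=C\rtimes P$. Removing the orthogonal summand $V^C$, we may assume $V^C=0$. Then $H^2(\Delta\times\Z_2^\times,V)=0$, so $\Delta\times\Z_2^\times$ lifts to $\Aut(\widetilde V)$. Every Galois representation with values in $\Delta$ thereby has a preferred lift.

Consider a representation in $\Delta$ over a local field of odd residue characteristic, with inertia mapping into $C$. We claim that its sign is $1$. The unramified twists of its preferred lift factor through an extension of $\hat\Z$ by a group of odd order. Such a group has $2$-cohomological dimension $1$, so these twists all have invariant zero. They form a coset of a Lagrangian, which proves the claim.

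For a number field $K'$ and $\rho':G_{K'}\to\Delta$, the local signs therefore are almost all $1$, and
\begin{equation}\label{eq:product}
\prod_us(K'_u,\rho')=1.
\end{equation}
Indeed, for a large finite set $\Sigma$ of places, the image of $H^1(G_{K',\Sigma},V)$ in $\bigoplus_{u\in\Sigma}H^1(K'_u,V)$ is Lagrangian by Poitou--Tate duality. The local invariants of global lifts have sum zero.

By Krasner's lemma and passage to a decomposition field, the splitting field of $\rho$ and $\mu_{|C|}$ over $k$ is the completion, at a place $w$, of a Galois extension $L_1/K_1$ of number fields with the same Galois group. So $\rho$ extends to $G_{K_1}$. Choose $K'/K_1$ of degree $|C|$ in which $w$ splits completely, into places $w_i$. Let $\Sigma$ contain the $w_i$, the places above $2|C|\infty$, and the places where $\rho$ ramifies.

Make $C$ a Galois module by conjugation through $\rho$. Let $t_0\in H^1(k,C)$ be the class that twists $\rho$ into its projection to $P$. We claim that some $t\in H^1(K',C)$ equals $t_0$ at each $w_i$ and is zero at the other places of $\Sigma$. By Poitou--Tate duality, it suffices that these local classes be orthogonal to every $y\in H^1(K',\Hom(C,\mu_{|C|}))$ that vanishes outside $\Sigma$. By Chebotarev's theorem such a $y$ is inflated from $\Gal(L_1K'/K')=\Gal(L_1/K_1)$. So it has the same restriction at all $w_i$, and the sum of the local pairings is $|C|$ times one of them, which is zero.

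Twist $\rho$ by $t$. The signs at the $w_i$ become $1$, and those at the other places of $\Sigma$ are unchanged. Outside $\Sigma$ inertia maps into $C$, so the signs there are $1$ before and after twisting. Comparing the two instances of \eqref{eq:product} gives $s(k,V)^{|C|}=1$. As $|C|$ is odd, $s(k,V)=1$.
\end{proof}

\section{Constructing the measure}\label{sec:construct}

In this section we prove Theorem \ref{thm:exist}. We first compute what should be the probability that a surjection onto $F$ lifts to no extension in a given class. We then assemble these numbers into a measure.

\subsection{M\"obius sums}

An extension $J/F$ is \emph{simple} if its kernel is a minimal normal subgroup of $J$, and \emph{semisimple} if its kernel is a product of such subgroups. Semisimplicity passes to quotients and subdirect products.

\begin{definition}
A \textbf{formation} over $F$ is a nonempty class $\cA$ of semisimple extensions of $F$ that has finitely many simple members up to isomorphism and is closed under quotients, subdirect products, and conjugation of each lift by an element of the kernel.
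\end{definition}

We write $\sum'$ for a sum over isomorphism classes of extensions $J/F$, weighted by $1/|\Aut(J/F)|$. Summing $M$ over unoriented extensions is the same as summing $\Mor$ over oriented ones. Let $\fm(J/F)$ be the M\"obius function from $1$ to the kernel in the lattice of normal subgroups of $J$. Let $\ell(J/F)$ count the abelian chief factors $V$ in the kernel with $V\cong V^\vee$. For oriented $F$ put
\[
p_t(F,\cA)=\gsum_{J\in\cA}\fm(J/F)M(J/F)\,t^{\ell(J/F)}.
\]

Extensions of $F$ by a module $W$, up to conjugation of the lifts, are classified by $\alpha\in H^2_c(F,W)$. Write $J_\alpha$ for such an extension and $\bar\alpha$ for the image of $\alpha$ in $H^2(F,W)$. For simple $V$, the set $\cA_V=\{\alpha:J_\alpha\in\cA\}$ is either empty or a subspace over $\kappa={\rm End}_F(V)$.

\begin{proposition}\label{prop:positive}
\begin{enumerate}
\item[(a)] For $0<t<1$ the sum $p_t(F,\cA)$ converges absolutely, and its value is bounded in terms of the orders of the $V$ and $\cA_V$ with $\cA_V\ne\emptyset$.
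\item[(b)] The limit $p(F,\cA)=\lim_{t\to1^-}p_t(F,\cA)$ exists and is nonnegative.
\item[(c)] Suppose $p(F,\cA)>0$. Let $V$ be simple, and suppose that $\cA$ contains $V\rtimes F$ and $V^\vee\rtimes F$ with every choice of lifts. Then no nonzero element of $\cA_V$ is orthogonal to $H^1(F,V^\vee)$, and
$|H^1_c(F,V)|=|H^1(F,V^\vee)|/|H^0(F,V^\vee)|$.
\end{enumerate}
\end{proposition}

Part (b) will give the existence of the measure, and part (c) will give duality. The proof takes up the next three subsections.

\subsection{Reduction to isotropic tuples}

By Lemma \ref{lem:mult}(b), $p_t$ is a finite product. A simple member $J$ with nonabelian kernel contributes $\sum_f(-\lambda)^f/f!=e^{-\lambda}$, where $\lambda=M(J/F)/|\Aut(J/F)|\ge0$. There is also a factor $\pi_t$ for each pair $\{V,V'\}$ of simple modules with $V'=V^\vee$. Fix such a pair, and omit $F$ from cohomology groups. Put
\[
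q=|\kappa|,\qquad\eta_s=\prod_{i=1}^s(1-q^{-i}),\qquad D_s=q^{s(s+1)/2}\eta_s.
\]

Let $W$ be a sum of copies of those of $V,V'$ that occur in $\cA$. Fix a group extension of class $\bar\alpha$. The systems of lifts of class $\alpha$ form an orbit of $Z^1(W)\times W^S$ with stabilizer $Z^1_c(W)$. Dividing by the automorphism group $Z^1(W)$, the class $\alpha$ has total weight $|W|^{|S|}/|Z^1_c(W)|=|W|^{|S|-1}/|H^1_c(W)|$. Hence the sum of $M$ over the members of $\cA$ with kernel isomorphic to $W$ is
\begin{equation}\label{eq:kernelW}
\frac1{|\Aut W|\,|H^1_c(W)|\,|H^0(W^\vee)|}\sum_{\alpha:\,J_\alpha\in\cA}\ \sum_{\fb\in B^2(J_\alpha/F)}\ee(\omega_\alpha(\fb)).
\end{equation}

Since $\mu$ is divisible, $H^2(W,\mu)^F$ is the group $\Alt(W)$ of equivariant alternating forms. Write $d_\alpha$ for the differential in \eqref{eq:HS}. On $H^1(W^\vee)$ we have $\omega_\alpha(z)=\pm\tau(\alpha\cup z)$. So only $\alpha$ orthogonal to $H^1(W^\vee)$ contribute. Let $A(W)$ be the group of such $\alpha$ with $J_\alpha\in\cA$. For these, $\omega_\alpha$ descends to $\ker d_\alpha\subseteq\Alt(W)$.

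Bases of $A(V)$ and $A(V')$ give a universal pair $(W_0,\alpha_0)$, so that each $\alpha\in A(W)$ is $\varphi_*\alpha_0$ for a unique $\varphi:W_0\to W$. Extend $\omega_{\alpha_0}$ to a character $Q_0$ of $\Alt(W_0)$. Put $\Xi(W)=H^2(W^\vee)^*$ and $T(W)=A(W)\oplus\Xi(W)$. For $x=(\alpha,\xi)\in T(W)$ define a character of $\Alt(W)$ by
\[
Q_x(\beta)=Q_0(\varphi^*\beta)+\xi(d_\alpha\beta).
\]
It is natural in $W$, meaning that $Q_{\sigma_*x}(\beta)=Q_x(\sigma^*\beta)$. Call $x$ \emph{isotropic} if $Q_x=0$. As $\xi$ varies, $Q_{(\alpha,\xi)}$ runs uniformly over the extensions of $\omega_\alpha$ to $\Alt(W)$. Therefore \eqref{eq:kernelW} equals
\begin{equation}\label{eq:linear}
\frac{y(W)|\Alt(W)|}{|\Aut W|}\,\#\{x\in T(W)\text{ isotropic}\},\qquad y(W)=\frac{|H^1(W^\vee)|}{|H^0(W^\vee)||H^1_c(W)||\Xi(W)|}.
\end{equation}
The functor $T$ is additive and $y$ is multiplicative. Write $A,\Xi,T,y$ for the values at $V$, and use primes for $V'$. Both $y$ and $y'$ are integral powers of $q$.

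For $W=V^e$ the M\"obius function is $(-1)^eq^{\binom e2}$, and dividing it by $|\GL_e(\kappa)|$ gives $(-1)^e/D_e$. If $V$ occurs in $\cA$ and $V'$ does not, then $\Alt(V^e)=0$. Euler's identity
\begin{equation}\label{eq:euler}
\sum_{e\ge0}\frac{(-z)^e}{D_e}=\prod_{i\ge1}(1-zq^{-i})
\end{equation}
with $z=y|T|$ then gives $\pi_t\in[0,1]$.

Assume from now on that both occur, allowing $V\cong V'$. Let $\beta_1\in\Alt(V\oplus V')$ be given by evaluation, and put $\langle x,x'\rangle=Q_{(x,x')}(\beta_1)$. By naturality this pairing on $T\times T'$ is biadditive and $\kappa$-balanced. The class $\beta_1$ is the cup product of the projections from $V\oplus V'$ to $V$ and $V'$, and these transgress to the extension classes. So
\begin{equation}\label{eq:cross}
d_{(\alpha,\alpha')}\beta_1=(\pm\bar\alpha',\pm\bar\alpha),\qquad
\langle(\alpha,\xi),(\alpha',\xi')\rangle=\langle\alpha,\alpha'\rangle\pm\xi(\bar\alpha')\pm\xi'(\bar\alpha).
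\end{equation}
If $\bar\alpha=\bar\alpha'=0$, the projections extend to cocycles on the semidirect product. Then $\langle\alpha,\alpha'\rangle$ is, up to sign, the local duality pairing of preimages in $P^1(V)$ and $P^1(V')$.

\begin{lemma}\label{lem:euler}
Let $R'\subseteq T'$ be the right radical of the pairing. Then $yy'|T||R'|\le1$. Equality holds if $\cA$ contains $V\rtimes F$ and $V'\rtimes F$ with all lifts, and in that case the pairing is zero only if $A=A'=0$.
\end{lemma}

\begin{proof}
Let $Y\subseteq P^1(V)$ and $Y'\subseteq P^1(V')$ be the images of $H^1$. They are orthogonal by reciprocity. Let $A_0$ and $\bar A$ be the kernel and image of $\alpha\mapsto\bar\alpha$ on $A$. Then $A_0\subseteq Y'^\perp/Y$ and $A_0'\subseteq Y^\perp/Y'$, and these two ambient groups are dual. By \eqref{eq:cross}, $|R'|=|A_0'\cap A_0^\perp||\Xi'|/|\bar A|$. Thus
\[
|T||R'|=|\Xi||\Xi'||A_0||A_0'\cap A_0^\perp|\le|\Xi||\Xi'||Y'^\perp/Y|.
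\]
On the other hand $|H^1_c(V)|=|P^0(V)||H^1(V)|/(|H^0(V)||Y|)$. The local Euler characteristic formulas \cite[I.2.8, I.2.13]{Mil} and the product formula for the $S$-unit $|V|$ give $|P^1(V)|=|P^0(V)||P^0(V')|$. Hence
\[
yy'|\Xi||\Xi'|=|Y||Y'|/|P^1(V)|=|Y'^\perp/Y|^{-1}.
\]
This proves the inequality. Under the extra hypothesis, $A_0$ and $A_0'$ are the full ambient groups, so equality holds. If the pairing is also zero, then $\bar A=\bar A'=0$ by \eqref{eq:cross}, and $A_0=A_0'=0$ by duality.
\end{proof}

We will group $e$-tuples in $T$ by their span. If $e=j+s$, a given $j$-dimensional subspace is spanned by $|\GL_e|/(q^{js}|\GL_s|)$ tuples. This number times $(-1)^e/D_e$ is
\begin{equation}\label{eq:span}
(-1)^{j+s}q^{\binom j2}/D_s.
\end{equation}

\subsection{Modules that are not self-dual}

Suppose $V\not\cong V'$. Then $|\Alt(V^e\oplus V'^{e'})|=q^{ee'}$, and a tuple is isotropic when its spans in $T$ and $T'$ are orthogonal. Divide $T$ and $T'$ by their radicals, and multiply $y$ and $y'$ by the orders of these radicals. This does not change \eqref{eq:linear}. Now $T$ and $T'$ are dual spaces of some dimension $r$. With $z=y'q^r$, Lemma \ref{lem:euler} says $yz\le1$. By \eqref{eq:span} and the $q$-binomial theorem,
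\[
\pi_t=\prod_{i=0}^{r-1}(1-yq^i)\cdot\Phi,\qquad\Phi=\sum_{s,s'\ge0}\frac{(-y)^s(-z)^{s'}q^{ss'}}{D_sD_{s'}}.
\]
The terms of $\Phi$ are $O(y^{s-s'}q^{-(s-s')^2/2-(s+s')/2})$, so the convergence is absolute.

If $y>1$ or $z>1$, then applying \eqref{eq:euler} to the corresponding variable gives $\Phi=0$. Otherwise write $z=q^{-c}$ with $c\ge0$. Summing over $s'$ first,
\[
\Phi=\sum_{s=0}^c\frac{(-y)^s}{D_s}\frac{\eta_\infty}{\eta_{c-s}}=\frac{\eta_\infty}{\eta_c}\prod_{i=1}^c(1-yq^{-i})>0.
\]
So $\pi_t\in[0,1]$, and $\pi_t>0$ requires $y\le q^{-r}$ and $z\le1$. Under the hypotheses of Proposition \ref{prop:positive}(c) we have $yz=1$, so $r=0$ and $y=z=1$. In the original normalization this says that $A=A'=0$ and $y|\Xi|=y'|\Xi'|=1$, which is the conclusion of (c).

\subsection{Self-dual modules}

Suppose $V\cong V'$, identify them, and put $h=|\Alt(V)|\le q$. Then $|\Alt(V^e)|=h^eq^{\binom e2}$. A tuple in $T$ is isotropic exactly when its entries are isotropic and the lines they span are pairwise orthogonal. By naturality this depends only on the span of the tuple, and orthogonality of subspaces is symmetric. Let $R$ be the radical, so that $y^2|T||R|\le1$. Put
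\[
\varepsilon(T)=\#\{x\in T\text{ isotropic}\}-\frac{|T|}h=\frac1h\sum_{0\ne\beta\in\Alt(V)}\ \sum_{x\in T}\ee(Q_x(\beta)).
\]

Let $U$ be an isotropic subspace and let $x\notin U^\perp$. For $u\in U$ we have $Q_{x+u}(\beta)-Q_x(\beta)=\langle x,\beta_*u\rangle$, and a nonzero $\beta$ is an isomorphism $V\to V'$. So $u\mapsto Q_{x+u}-Q_x$ maps $U$ onto $\Alt(V)^*$. Exactly a fraction $1/h$ of the vectors outside $U^\perp$ are therefore isotropic, and
\begin{equation}\label{eq:polar}
\#\{x\in U^\perp\text{ isotropic}\}=|U^\perp|/h+\varepsilon(T).
\end{equation}

The next lemma is where Theorem \ref{thm:gauss} is used.

\begin{lemma}\label{lem:index}
If $U\subseteq T$ is a maximal isotropic subspace, then $y|U^\perp|\le1$.
\end{lemma}

\begin{proof}
First suppose that $\cA_V=H^2_c(V)$. We show that $\varepsilon(T)\ge0$. Fix $\beta\ne0$. Summing over $\xi$ gives
\begin{equation}\label{eq:gaussglobal}
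\sum_{x\in T}\ee(Q_x(\beta))=|\Xi|\sum_{\alpha\in A,\ d_\alpha\beta=0}\ee(\omega_\alpha(\beta)).
\end{equation}
By \eqref{eq:cross} and naturality, $d_{\alpha+\alpha'}\beta=d_\alpha\beta\pm\beta_*\bar\alpha'$. So only one group extension has $d\beta=0$. It is $J=F\times_{{\rm Sim}(V)}\Aut(\widetilde V)$, on which $\beta$ extends to the class $\theta$.

Systems $\psi$ of $V$-conjugacy classes of lifts to $J$ map onto the classes $\alpha$ with $d_\alpha\beta=0$, with fibers of size $|Y|$. When $\alpha\in A$ we have $\omega_\alpha(\beta)=\sum_v\inv\psi_v^*\theta$. A class $z\in H^1(V)$ gives an automorphism of $J$, which twists the action on $\widetilde V$ by $\beta_*z$. It therefore changes the image of $\theta$ in $B^2(J/F)$ by $\pm\beta_*z\in H^1(V^\vee)$. So applying it to $\psi$ fixes $\alpha$ and changes $\sum_v\inv\psi_v^*\theta$ by $\pm\tau(\alpha\cup\beta_*z)$. It follows that the systems with $\alpha\notin A$ contribute zero to $\sum_\psi\ee(\sum_v\inv\psi_v^*\theta)$. Hence \eqref{eq:gaussglobal} equals $|\Xi||Y|^{-1}\prod_{v\in S}g(K_v,V)$, which is positive. Thus $\varepsilon(T)\ge0$.

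For maximal $U$ the left side of \eqref{eq:polar} is $|U|$, so $|U^\perp|\le q|U|$. Therefore
\[
(y|U^\perp|)^2\le qy^2|U||U^\perp|\le qy^2|T||R|\le q.
\]
As $y|U^\perp|$ is an integral power of $q$, it is at most $1$.

In general, $T$ is a subspace of the space $T_1$ just treated, and we take its $Q$ to be the restriction of that of $T_1$. Extend $U$ to a maximal isotropic $U_1\subseteq T_1$, and take orthogonal complements in $T_1$. The space $Z=U^\perp\cap T$ meets $U_1$ in $U$. So $|Z|[U_1:U]\le|U^\perp|\le|U_1^\perp|[U_1:U]$, and $y|Z|\le1$.
\end{proof}

Divide $T$ by the subspace of isotropic vectors in $R$, and multiply $y$ by the order of that subspace. This preserves \eqref{eq:linear}, $y^2|T||R|$ and Lemma \ref{lem:index}. Now an isotropic $U$ of dimension $j$ has $|U^\perp|=|T|q^{-j}$. By \eqref{eq:polar}, $U^\perp\setminus U$ contains $n_j=|T|q^{-j}/h+\varepsilon(T)-q^j$ isotropic vectors. Let $r$ be the dimension of a maximal isotropic subspace. From $n_r=0$ and Lemma \ref{lem:index} we get
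\[
n_j=(q^r-q^j)(1+cq^{-j})\quad\text{with }c=\frac{|T|}{hq^r},\qquad yq^r\le y|T|q^{-r}\le1.
\]
There are $n_0\cdots n_{j-1}/|\GL_j|$ isotropic subspaces of dimension $j$. With $x=tyh/q$, \eqref{eq:span} gives
\[
\pi_t=\sum_{j=0}^r\frac{(-x)^jn_0\cdots n_{j-1}}{\eta_j}\sum_{s\ge0}\frac{(-xq^j)^s}{\eta_s}.
\]
Since $xq^j\le t<1$, the inner sum converges absolutely, to $\prod_{i\ge0}(1+xq^{j-i})^{-1}$. Write $(z)_j=\prod_{i=0}^{j-1}(1-zq^i)$. Then
\[
\pi_t\prod_{i\ge0}(1+xq^{-i})=\sum_{j=0}^r\frac{(q^{-r})_j(-1/c)_j}{(q)_j(-xq)_j}(xcq^{r+1})^j=\frac{(xcq)_r}{(-xq)_r}
\]
by the $q$-Chu--Vandermonde identity \cite[(1.5.2)]{GR}. We conclude that
\begin{equation}\label{eq:closed}
\pi_t=\frac{\prod_{i=1}^r(1-ty|T|q^{-i})}{\prod_{i\ge1}(1+tyhq^{r-i})}.
\end{equation}
The number $y|T|$ is a power of $q$ and is at most $q^r$. So the limit as $t\to1$ is zero if $y|T|>1$, and positive otherwise. Moreover $|\pi_t|\le(1+q^r)^r$, and $q^{2r}\le|T/R|\le|A|^2$ by \eqref{eq:cross}. This proves (a) and (b) of Proposition \ref{prop:positive}.

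In case (c) we have $y|T|\le1$ and $y^2|T||R|=1$. Hence $R=T$ and $y|T|=1$. By Lemma \ref{lem:euler}, $A=0$, and $y|\Xi|=1$ in the original normalization. The proof of Proposition \ref{prop:positive} is complete.\qed

\subsection{The proof of Theorem \ref{thm:exist}}

All groups in this subsection are oriented. An extension \emph{avoids} $\cA$ if none of its nontrivial quotient extensions lies in $\cA$. If $\cB$ is a formation over $G$ and $E\in\cB$, let $\cB_E$ be the formation over $E$ of those $J/E$ with $J/G\in\cB$.

\begin{lemma}\label{lem:step}
For formations $\cA\subseteq\cB$ over $G$,
\[
\gsum_{E\in\cB\text{ avoiding }\cA}\Mor(E/G)\,p(E,\cB_E)=p(G,\cA).
\]
\end{lemma}

\begin{proof}
Replace $p$ by $p_t$ and insert the factor $t^{\ell(E/G)}$ on the left. By Lemma \ref{lem:mult}(a), the left side becomes
\[
\gsum_{J\in\cB}\Mor(J/G)\,t^{\ell(J/G)}\sum_{N_1:\ N_1N_\cA=N}\fm\big(J/(J/N_1)\big).
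\]
Here $N$ is the kernel of $J/G$, $N_1\subseteq N$ is normal in $J$, and $N_\cA$ is the least normal subgroup with $J/N_\cA\in\cA$. By Weisner's theorem \cite[Corollary 3.9.3]{Sta}, the inner sum is zero unless $N_\cA=1$, in which case it is $\fm(J/G)$. So we obtain $p_t(G,\cA)$.

The rearrangement is valid. If $N$ has $f$ nonabelian chief factors, the sum of the absolute values of the inner terms is $O_\cB(2^f|\fm(J/G)|)$, because $\prod_{i<e}(1+q^i)\le5q^{\binom e2}$. The factor $2^f$ does not affect the convergence of the exponential series.

Finally let $t\to1$. The spaces $(\cB_E)_V$ are images of the $\cB_V$, so $p_t(E,\cB_E)$ is bounded uniformly in $t$ and $E$. Also $\sum'\Mor(E/G)$ is finite, since $p_{1/2}(G,\cB)$ converges absolutely and $|\fm|2^{-\ell}$ is bounded below on $\cB$. Dominated convergence applies.
\end{proof}

Let $\cL=\cL_{S,k}$ be the class of $S$-groups obtained from $\Gamma$ by $k$ successive semisimple extensions with all chief factors of order at most $k$. It has countably many isomorphism classes and is closed under quotients and subdirect products. For $F\in\cL$, the semisimple extensions of $F$ lying in $\cL$ make up a formation $\cL(F)$.

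\begin{lemma}\label{lem:tower}
For $G\in\cL$ and a formation $\cA\subseteq\cL(G)$,
\[
\gsum_{\substack{F/G\text{ avoiding }\cA\\F\in\cL}}\Mor(F/G)\,p(F,\cL(F))=p(G,\cA).
\]
\end{lemma}

\begin{proof}
Define the layers of $F/G$ by letting $F_0=G$, and letting $F_{i+1}$ be the largest quotient of $F$ that is semisimple over $F_i$. For $F\in\cL$ we have $F_k=F$. For $r\ge1$ put
\[
\sigma_r=\gsum_{\substack{F/G\text{ avoiding }\cA\\F\in\cL,\ F_r=F}}\Mor(F/G)\,p\big(F,\cL(F_{r-1})_F\big).
\]
Then $\sigma_1=p(G,\cA)$ by Lemma \ref{lem:step}, and $\sigma_{k+1}$ is the sum in the statement.

Let $E/G$ satisfy $E_r=E$, and let $F\in\cL(E)$. We claim that $F_r=E$ exactly when $F/E$ avoids $\cL(E_{r-1})_E$. Necessity is clear. Conversely, suppose $i<r$ is least with $F_{i+1}\ne E_{i+1}$. The join of $F_{i+1}$ and $E$ is then larger than $E$ and semisimple over $E_{r-1}$. This proves the claim.

Now group the terms of $\sigma_{r+1}$ by $E=F_r$, which is allowed as they are nonnegative. Lemma \ref{lem:step} for $\cL(E_{r-1})_E\subseteq\cL(E)$ gives $\sigma_{r+1}=\sigma_r$.
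\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
For $F\in\cL=\cL_{S,k}$ put
\[
\mathbb P_{S,k}(F)=\frac{\Mor(F/\Gamma)}{|\Aut(F/\Gamma)|}\,p(F,\cL(F))\ge0.
\]
Lemma \ref{lem:tower} with trivial $\cA$, together with Lemma \ref{lem:mult}(a), gives
\begin{equation}\label{eq:levelmoment}
\sum_F\mathbb P_{S,k}(F)\,\#\Surj(F,G)=\Mor(G/\Gamma)\qquad(G\in\cL).
\end{equation}
Taking $G=\Gamma$ shows that $\mathbb P_{S,k}$ is a probability measure.

Let $S\subseteq S'$ and $k\le k'$. Let $\mathcal D$ consist of the members of $\cL_{S',k}$ unramified at $S'\setminus S$. A quotient $G\in\mathcal D$ of $F$ is the largest one in $\mathcal D$ exactly when $F/G$ avoids $\mathcal D(G)$. So by Lemma \ref{lem:tower}, under $\mathbb P_{S',k'}$ the largest quotient in $\mathcal D$ is $G$ with probability $\Mor(G/\Gamma)p(G,\mathcal D(G))/|\Aut(G/\Gamma)|$.

Forget the lifts at $S'\setminus S$. In an extension with kernel $N$ there are $|N|^{|S'\setminus S|}$ choices of unramified lifts above given ones, which cancels the factor in Lemma \ref{lem:mult}(c). Applying this to $G/\Gamma$ and to each term of $p_t$, we find that the resulting law is $\mathbb P_{S,k}$.

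Take an increasing sequence $S_k$ exhausting the places. Kolmogorov's theorem gives a random inverse system of groups with laws $\mathbb P_{S_k,k}$. Let $\sG$ be its limit, and let $\sG_S$ be the quotient of $\sG$ by the inertia groups outside $S$. The largest quotient of $\sG_S$ in $\cL_{S,k}$ has law $\mathbb P_{S,k}$. Every surjection onto an unoriented $G$ induces an orientation of $G$. Summing \eqref{eq:levelmoment} over orientations gives \eqref{eq:moment}.
\end{proof}

\section{Proving global duality}\label{sec:duality}

In this section we prove Theorem \ref{thm:duality}. Proposition \ref{prop:positive}(c) gives duality for simple modules, and the rest is homological algebra together with Chebotarev density. Part (ii) holds because each $\sG_S$ is oriented.

\begin{proof}[Proof of Theorem \ref{thm:duality}(i)]
Fix an $S$-group $G$. Consider the finite measure on pairs $(\sG,f)$ obtained by summing over surjections $f:\sG_S\to G$ and taking expectations. Unramified lifts outside $S$ have zero local invariants. So by \eqref{eq:moment}, under this measure the images of Frobenius at $v\notin S$ are independent, each uniform in the coset of $N$ above the Frobenius element of $\Gamma$. The strong law of large numbers and Chebotarev's theorem for $\Gamma$ give equidistribution for almost every pair. There are countably many $S$-groups.
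\end{proof}

\begin{lemma}\label{lem:dualS}
Almost surely, for every $S$ and every $\sG_S$-module $V$, the cohomology of $\sG_S$ satisfies the following.
\begin{enumerate}
\item[(a)] $H^2_c(V)\to H^1(V^\vee)^*$ is injective.
\item[(b)] $H^2(V)\to H^1_c(V^\vee)^*$ is injective.
\item[(c)] $|H^1_c(V)|=|H^1(V^\vee)|/|H^0(V^\vee)|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_k$ be the largest quotient of $\sG_S$ in $\cL_{S,k}$. Almost surely $p(X_k,\cL_{S,k}(X_k))>0$ for all $k$. Let $V$ be simple, and suppose that $V$ and a given $\alpha\in H^2_c(V)$ come from $X_j$. For large $k$, every extension of $X_j$ by $V$ or $V^\vee$ lies in $\cL_{S,k}$, and so does its pullback to $X_k$. In particular $X_k$ and $\sG_S$ have the same $H^1$ and $H^1_c$ with these coefficients. Proposition \ref{prop:positive}(c) gives (a) and (c) for simple $V$. Finiteness of $H^1$ and $H^1_c$ follows for all $V$.

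For any $V$, (a) implies (b). A class orthogonal to $H^1_c(V^\vee)$ is locally trivial, so it lifts to $H^2_c(V)$. The lift defines a functional on the image of $H^1(V^\vee)$ in $P^1(V^\vee)$. By local duality we can change the lift to make this functional zero, and then (a) applies.

Now induct on the length, using $0\to V_1\to V\to V_2\to0$. By (b) for $V_2^\vee$, the map $H^1_c(V_2)\to H^2(V_2^\vee)^*$ is onto. The four lemma then gives (a) for $V$. The connecting maps $H^1_c(V_2)\to H^2_c(V_1)$ and $H^1(V_1^\vee)\to H^2(V_2^\vee)$ define the same pairing on $H^1_c(V_2)\times H^1(V_1^\vee)$, up to sign. By (a) and (b) their images have the same order. The two long exact sequences now give (c) for $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}(iii) and (iv)]
Let $\Sha^i_S(V)$ and $\Sha^i(V)$ be the kernels of localization for $\sG_S$ and $\sG$. By Lemma \ref{lem:dualS}(a), the images $Y$ and $Y'$ of $H^1(\sG_S,V)$ and $H^1(\sG_S,V^\vee)$ in $P^1$ are exact annihilators. So for large $S$, the left side of (iv) is
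\[
\frac{|\Sha^1_S(V)||Y\cap\Lambda|}{|\Sha^1_S(V^\vee)||(Y+\Lambda)^\perp|}=\frac{|\Sha^1_S(V)||\Lambda|}{|H^1(\sG_S,V^\vee)|},\qquad\Lambda=\bigoplus_{v\in S}\Lambda_v.
\]
As $|\Sha^1_S(V)|=|H^1_c(V)||H^0(V)|/|P^0(V)|$, Lemma \ref{lem:dualS}(c) gives (iv).

The sequence in (iii) is spliced together from the following three statements and their Pontryagin duals.

\emph{Exactness at $\prod'H^1$.} A family orthogonal to $H^1(\sG,V^\vee)$ is matched on each large $S$ by a class in $H^1(\sG_S,V)$. These classes are unramified outside a fixed set, so they lie in a finite group. One of them works for all $S$. The same finiteness shows that the image of $H^1(\sG,V)$ is discrete, and that $\Sha^1_S=\Sha^1$ for large $S$.

\emph{Exactness of $H^2(\sG,V)\to\bigoplus H^2(G_v,V)\to H^0(\sG,V^\vee)^*\to0$.} The composite is zero by reciprocity, and the last map is onto by local duality. Let $a$ lie in its kernel. Embed $V$ in $W=\Ind_U^\sG V$, where $U$ is open, normal, and acts trivially on $V$ and $V^\vee$. By (i) and Shapiro's lemma, $\Sha^1(W)=\Sha^1(W^\vee)=0$.

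The cyclotomic quotient of $\sG$ has local degrees divisible by $n^\infty$ at finite places, and it is totally complex if $n$ is even. So for small $U$ the family $a$ dies in $W$, and $a=\delta x$ with $x\in P^1(W/V)$ for a large $S$. The annihilator of the sum of the images of $H^1(\sG_S,W/V)$ and $P^1(W)$ consists of localizations of global classes mapping into $\Sha^1_S(W^\vee)=0$. These classes are the $\delta u$ with $u\in H^0(\sG,V^\vee)$, and $\langle x,\delta u\rangle=\pm\langle a,u\rangle=0$. So $x$ is global modulo $P^1(W)$, and $a$ is global.

\emph{An isomorphism $\Sha^2(V)\cong\Sha^1(V^\vee)^*$.} By Lemma \ref{lem:dualS}(b), $\Sha^2_S(V)$ embeds in $\Sha^1_S(V^\vee)^*$. In the limit, $|\Sha^2(V)|\le|\Sha^1(V^\vee)|$. In particular $\Sha^2(W)=0$ for $W$ as above.

Write $V=W/V_1$. Let $Z\subseteq\bigoplus H^2(G_v,V_1)$ be the annihilator of $H^0(\sG,W^\vee)$. By the previous step, the image of $a\in Z$ is the localization of a unique class in $H^2(\sG,W)$. Projecting this class defines a map $Z\to\Sha^2(V)$. Its kernel is generated by global classes and by local coboundaries from $H^1(G_v,V)$.

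On the other hand $\Sha^1(V^\vee)$ embeds in $H^0(\sG,V_1^\vee)/H^0(\sG,W^\vee)$, so local duality gives a surjection $Z\to\Sha^1(V^\vee)^*$. It kills the kernel just described. Thus a subgroup of $\Sha^2(V)$ surjects onto $\Sha^1(V^\vee)^*$. Comparing orders finishes the proof.
\end{proof}

\section{Applying the second moment method}\label{sec:count}

In this section we count surjections from $\sG$ onto a fixed extension $G$ of $\Gamma$ with kernel $N\ne1$. Only the moments \eqref{eq:moment} are used.

\subsection{Heights and residues}

Put $\hat\Z(1)=\varprojlim\mu_{n^j}$. A \emph{ramification type} is an element of $N(-1)=\Hom(\hat\Z(1),N)$. The group $G$ acts on types by conjugation and the inverse cyclotomic character. After choosing a Frobenius element, a lift at $v\notin S_0$ is the same as a pair $(c,g)$, where $c$ is a type and $g$ is an element of the stabilizer $\widetilde G_c$ lying above Frobenius.

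Pull a class $\fb\in\Br(G)$ back to $\hat\Z(1)\rtimes\widetilde G_c$. Its component in $H^1(\widetilde G_c,H^1(\hat\Z(1),\mu))$ is a character $\partial_c\fb:\widetilde G_c\to\Q/\Z$, called the \emph{residue}. The usual residue description of local invariants gives
\begin{equation}\label{eq:residue}
\inv_v\fb(c,g)=\partial_c\fb(g).
\end{equation}
For a set $\cC$ of types, $\Br_\cC(G)$ is the group of classes with $\partial_c\fb=0$ for all $c\in\cC$.

\begin{definition}
A \textbf{height} is a family of functions $\Ht_v$ on the lifts at $v$, with values in $(0,\infty]$, such that $\Ht_v(c,g)=|v|^{w(c)}$ for almost all $v$. Here $w:N(-1)\to[0,\infty]$ is $G$-invariant and vanishes exactly at the trivial type. We require that the types of finite weight generate $N$.
\end{definition}

The value $\infty$ serves to impose local conditions. Let $a$ be the least positive weight, $\cC$ the set of types of weight $a$, and $b$ the number of $G$-orbits on $\cC$. Let $\mathcal N(X)$ count the surjections $f:\sG\to G$ over $\Gamma$ with $\Ht(f)=\prod_v\Ht_v(f\phi_v)\le X$. Define the twisted Malle--Bhargava series
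\[
{\rm MB}_\fb(s)=\prod_v\frac1{|N|}\sum_{\psi_v}\ee(\inv_v\fb(\psi_v))\Ht_v(\psi_v)^{-s}.
\]
Call the problem \emph{unobstructed} if there are lifts $\psi_v$ of finite height at all places, almost all unramified, with $\sum_v\inv_v\fb(\psi_v)=0$ for all $\fb\in\Br(G)$.

\begin{theorem}\label{thm:count}
\begin{enumerate}
\item[(i)] The ratio $Z(X)=\mathcal N(X)/(X^{1/a}(\log X)^{b-1})$ converges almost surely and in $L^2$ to a random variable $Z$, with
\[
\E Z=\frac{|N|}{|H^0(\Gamma,N^\vee)|\,a^{b-1}(b-1)!}\sum_{\fb\in\Br_\cC(G)}\lim_{s\to1^+}(s-1)^b\,{\rm MB}_\fb(s/a).
\]
\item[(ii)] If $\cC$ generates $N$, then $Z=\E Z$ almost surely.
\item[(iii)] If the problem is unobstructed, then $Z>0$ almost surely. Otherwise $\mathcal N(X)=0$ for all $X$ almost surely.
\end{enumerate}
\end{theorem}

\subsection{The first two moments}

Summing \eqref{eq:moment} over lifts gives
\begin{equation}\label{eq:series}
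\E\sum_f\Ht(f)^{-s}=\frac{|N|}{|H^0(\Gamma,N^\vee)|}\sum_{\fb\in\Br(G)}{\rm MB}_\fb(s).
\end{equation}
Compare the Brauer spectral expansion conjectured for number fields in \cite{LS26}.

By \eqref{eq:residue}, the coefficient of $|v|^{-as}$ in the factor at $v$ is the trace of Frobenius on the $N$-invariants of $\bigoplus_c\Ind_{\widetilde G_c}^{\widetilde G}\ee(\partial_c\fb)$, where $c$ runs over orbit representatives in $\cC$. Each summand has invariants that are zero or induced from a character. So ${\rm MB}_\fb(s)$ is a product of Hecke $L$-functions at $as$, times a Dirichlet series that converges absolutely to the left of $1/a$. The pole of the $L$-functions has order equal to the number of orbits with $\partial_c\fb=0$.

The coefficients of a product of Hecke $L$-functions of finite order characters have partial sums
\begin{equation}\label{eq:landau}
x\,\Pi(\log x)+O(x^{1-\delta})
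\end{equation}
for some $\delta>0$, where the polynomial $\Pi$ has degree one less than the order of the pole, and is zero if there is no pole. This is a standard consequence of Perron's formula and the convexity bound. It holds trivially for $0<x<1$, so it can be convolved with the absolutely convergent factor. Hence $\E Z(X)$ tends to the value stated in (i).

\begin{lemma}\label{lem:second}
There are a polynomial $\Pi$ in two variables and $\delta>0$ such that, for $X_1,X_2\in[X,X^2]$,
\[
\E[Z(X_1)Z(X_2)]=\Pi(1/\log X_1,1/\log X_2)+O(X^{-\delta}).
\]
If $\cC$ generates $N$, then $\Pi(0,0)=\lim(\E Z(X))^2$.
\end{lemma}

\begin{proof}
A pair of surjections onto $G$ is a surjection onto one of the finitely many subdirect products $E\subseteq G\times_\Gamma G$. So $\E\sum\Ht(f_1)^{-s_1}\Ht(f_2)^{-s_2}$ is a finite linear combination of Euler products, indexed by $E$ and $\fb\in\Br(E)$.

A nontrivial type $(c_1,c_2)$ has $w(c_1)+w(c_2)>a$, unless it is $(c,1)$ or $(1,c)$ with $c\in\cC$. Hence each Euler product is a product of Hecke $L$-functions at $as_1$, Hecke $L$-functions at $as_2$, and a double series converging absolutely when both $\Re s_i>1/a-\delta$. Since $E$ surjects onto $G$, the pole in each variable has order at most $b$. Applying \eqref{eq:landau} in each variable and convolving gives the first assertion.

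Suppose that $\cC$ generates $N$. A term contributes to $\Pi(0,0)$ only if every $(c,1)$ with $c\in\cC$ is a type of $E$ with $\partial_{(c,1)}\fb=0$. The first condition forces $E=G\times_\Gamma G$. The restriction of $\partial_{(c,1)}\fb$ to $1\times N$ is the commutator pairing with $c$. So by Lemma \ref{lem:mult}(b), the second condition forces $\fb\in\Br(G)\oplus\Br(G)$. The terms with this $E$ and these $\fb$ add up to the product of two copies of \eqref{eq:series}.
\end{proof}

\subsection{Proving the counting results}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The second difference $\Pi(u,u)-\Pi(u,u')-\Pi(u',u)+\Pi(u',u')$ is $O((u-u')^2)$. So Lemma \ref{lem:second} gives $\|Z(X)-Z(X')\|_2\ll1/\log X$ for $X\le X'\le X^2$. Summing along $X^{2^j}$ shows that $Z(X)$ has an $L^2$ limit $Z$, with $\|Z(X)-Z\|_2\ll1/\log X$.

For fixed $\lambda>1$ we get $\sum_j\|Z(\lambda^j)-Z\|_2^2<\infty$, so $Z(\lambda^j)\to Z$ almost surely. As $\mathcal N$ is monotone, letting $\lambda\to1$ along a sequence proves (i). In case (ii), Lemma \ref{lem:second} shows that $Z$ has variance zero.

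The second assertion of (iii) is immediate from \eqref{eq:moment}. For the first, take lifts $\psi_v$ showing that the problem is unobstructed. Choose $S$ so that outside $S$ they are unramified and $\Ht_v$ is given by $w$. By Chebotarev's theorem, infinitely many $v$ have an element $g_v\in\widetilde G$ above Frobenius that fixes every type and is killed by every residue.

Fix $k$. Choose disjoint sets $\Sigma_1,\dots,\Sigma_k$ of such places, outside $S$, of large norm, and with $\sum1/|v|\le1$ over their union. Let each $\Sigma_i$ be in bijection, by $v\mapsto c_v$, with the set of nontrivial types of finite weight. Consider the surjections that
\begin{itemize}
\item equal $\psi_v$ at $v\in S$ and $(c_v,g_v)$ at $v\in\Sigma_i$,
\item are unramified on $\Sigma_j$ for $j\ne i$, and
\item have type in $\cC\cup\{1\}$ at all other places.
\end{itemize}
Order them by the product of the $\Ht_v$ over these other places, and let $Z_i$ be the limit given by (i). If $Z=0$ then every $Z_i$ is zero.

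Every $\fb\in\Br_\cC(G)$ makes the same positive contribution to $\E Z_i$. The Euler factors that were modified on $\bigcup\Sigma_j$ had the form $1+O(1/|v|)$, and outside $\Sigma_i$ they have been replaced by $1$. Hence $\E Z_i\gg1$ and $\E Z_i^2\ll1$, uniformly in $i$ and $k$.

Let $i\ne j$. A pair of surjections from the $i$th and $j$th families has types $(c_v,1)$ on $\Sigma_i$, so it maps onto $G\times_\Gamma G$. If a Brauer class of this group has nonzero commutator pairing, then its Euler factor vanishes at some $v\in\Sigma_i$, on summing over the unramified lifts in the second coordinate. By Lemma \ref{lem:mult}(b), $\E[Z_iZ_j]=\E Z_i\,\E Z_j$. Chebyshev's inequality for $\sum Z_i$ gives ${\rm Prob}(Z=0)\ll1/k$. As $k$ is arbitrary, (iii) follows.
\end{proof}

\section{Comparing with predictions for number field counting}\label{sec:predictions}

We now prove Theorem \ref{thm:malle} and return to the difficulties listed in \cite[Section 7]{Alb}. Orderings whose minimal elements do not generate are already covered by Theorem \ref{thm:count}(i) and (iii).

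\subsection{Root of unity behavior}

A surjection $\sG\to G_0$ is the same as a surjection over $\Gamma$ onto one of the finitely many subdirect products $G\subseteq G_0\times\Gamma$. The discriminant is a height on each $G$ with $N\ne1$, and each $G$ with $N=1$ contributes one surjection. Let $b(G)$ be the number of $G$-orbits of types in $N(-1)$ whose index is the minimal index $a$ of $G_0$. Put
\begin{equation}\label{eq:bstar}
b^*=\max\{b(G):G\text{ is unobstructed}\}.
\end{equation}
This is T\"urkelli's exponent as refined by Wang, with solvability of the embedding problem $G\to\Gamma$ tested by its Brauer--Manin obstruction.

\begin{proof}[Proof of Theorem \ref{thm:malle}]
A split extension of $\Gamma$ is unobstructed, by reciprocity for $K$. In particular $G_0\times\Gamma$ is unobstructed, and $b(G_0\times\Gamma)=b$. Summing Theorem \ref{thm:count}(i) and (iii) over $G$ gives (i). Part (ii) is Theorem \ref{thm:count} for $G=G_0\times\Gamma$.
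\end{proof}

For example, take $K=\Q$, $n=6$ and $G_0=C_3\wr C_2\subseteq S_6$, so that $b=1$. The fiber product $G$ of $G_0$ and $\Gamma$ over $\Gal(\Q(\mu_3)/\Q)$ is split and has $b(G)=2$. So Kl\"uners' counterexample occurs in $\sG$ almost surely.

\subsection{The leading constant and fair counting functions}

Let $R=\ker(G_K\to\Gamma)$. Inflation and restriction give an exact sequence
\[
0\to\Br(G)\to H^2(G\times_\Gamma G_K,\mu)/H^2(K,\mu)\to\Hom(R,N^\vee).
\]
For $G=G_0\times\Gamma$ the middle term is $\Br(BG_0)/\Br(K)$. The image of a class under the last map, evaluated on a type $c$, is the restriction to $R$ of its residue at $c$. So if $\cC$ generates $N$, every class with no residue along $\cC$ comes from $\Br(G)$.

Thus $\Br_\cC(G_0\times\Gamma)$ is the whole partially unramified Brauer group of \cite{LS24} modulo constants, including its transcendental part. The constant in Theorem \ref{thm:malle}(ii) is therefore independent of $L$ and $n$. It is the constant of \cite{LS24}, normalized for counting homomorphisms. It is a finite sum of Euler products, which is the behavior found for unfair counting functions in \cite{Woo10}.

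\subsection{Property E}

Let $p\mid n$. By Theorem \ref{thm:duality}(i), a class in $\Sha^1(\mu_p)$ is inflated from $\Gal(K(\mu_p)/K)$, so it is zero. Hence $\Sha^2(\Z/p)=0$. Almost surely, then, a central embedding problem for $\sG$ with kernel $\Z/p$ is solvable as soon as it is locally solvable.

\subsection{The Grunwald problem}

Let $\Br_{\rm nr}(G)$ consist of the classes all of whose residues vanish. By the preceding discussion, for $G=G_0\times\Gamma$ this is the unramified Brauer group of $BG_0$ modulo constants.

\begin{corollary}\label{cor:grunwald}
Almost surely, the following holds for every $S$ and every $S$-group $(G,\psi)$ with $N\ne1$. There is a surjection $f:\sG\to G$ over $\Gamma$ with $f\phi_v=\psi_v$ for $v\in S$ if and only if $\sum_{v\in S}\inv_v\fb(\psi_v)=0$ for all $\fb\in\Br_{\rm nr}(G)$.
\end{corollary}

\begin{proof}
The characters $\fb\mapsto\partial_c\fb(g)$ generate $(\Br(G)/\Br_{\rm nr}(G))^*$. By \eqref{eq:residue} and Chebotarev's theorem, each is the local invariant of a lift at infinitely many places. So the condition says exactly that $\psi$ extends to a system of lifts orthogonal to $\Br(G)$. Apply Theorem \ref{thm:count}(iii) to a height with finite weights that, at $v\in S$, is finite only on $\psi_v$.
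\end{proof}

\subsection{Class group statistics}

Finally, the random groups of class group statistics can be seen inside a single sample of $\sG$. The passage from field counts to moments follows \cite{Woo19a,LWZB}. Related predictions from Brauer groups are announced in \cite{LS26}.

Let $\Delta$ be a nontrivial $n$-group. For each $v\mid\infty$ fix a conjugacy class of homomorphisms $G_v\to\Delta$, with image $\Delta_v$. Let $\mathcal F(X)$ be the set of $f:\sG\to\Delta$ having this behavior at infinity, such that $\sG\to\Delta\times\Gamma$ is onto and the product of the norms of the ramified primes is at most $X$. Let $\sG_f^{\rm un}$ be the largest quotient of $\ker f$ that is everywhere unramified and of order prime to $|\Delta|$. It carries an action of $\Delta$ by the Schur--Zassenhaus theorem. Let $m$ be the number of roots of unity in $K$ of order prime to $|\Delta|$.

\begin{corollary}\label{cor:class}
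Let $H$ be an $n$-group of order prime to $|\Delta|$, with an action of $\Delta$ having trivial coinvariants. Almost surely,
\[
\lim_{X\to\infty}\frac1{|\mathcal F(X)|}\sum_{f\in\mathcal F(X)}\#\Surj_\Delta(\sG_f^{\rm un},H)=\frac{|H^\Delta|\,|H^2(H\rtimes\Delta,\Z/m)|}{\prod_{v\mid\infty}|H^{\Delta_v}|}.
\]
\end{corollary}

These are the moments conjectured by Sawin--Wood \cite{SW26}, summed over orientations. Away from roots of unity they are the moments of \cite{LWZB} and, for abelian $H$, those of Cohen--Lenstra--Martinet.

\begin{proof}
Put $G_0=H\rtimes\Delta$, which is generated by the conjugates of $\Delta$. The sum over $\mathcal F(X)$, multiplied by $[H:H^\Delta]$, counts surjections $\sG\to G_0$ that lift a member of $\mathcal F(X)$ and whose inertia groups meet $H$ trivially. A normal subgroup of $G_0$ that surjects onto $\Delta$ contains every conjugate of $\Delta$. So these maps surject onto $G_0\times\Gamma$. Both this count and $|\mathcal F(X)|$ are therefore governed by Theorem \ref{thm:count}(ii).

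The problem for $\Delta$ is unobstructed. Indeed $\Br_{\rm nr}(\Z/2\times\Gamma)=0$, so an unramified class has the same invariant at all lifts at an infinite place. We may thus take trivial lifts at the finite places of $S_0$ and argue as in Corollary \ref{cor:grunwald}. It remains to compare the two series \eqref{eq:series}.

Fix $G_v\to\Delta$ with inertia image $I$. By Schur--Zassenhaus, there are $[H:H^I]$ lifts of inertia meeting $H$ trivially. For finite $v$, each extends to $G_v$ in $|H^I|$ ways. So the allowed lifts number $|H|$ at a finite place and $[H:H^{\Delta_v}]$ at an infinite place.

Since $G_0^{\rm ab}=\Delta^{\rm ab}$, the sequence \eqref{eq:HS} gives
\[
\Br(G_0\times\Gamma)=\Br(\Delta\times\Gamma)\oplus H^2(G_0,\mu_m).
\]
The second summand has zero invariant at every allowed lift, because such a lift factors through a quotient of $G_v$ of $p$-cohomological dimension at most $1$ for each $p$ dividing $|H|$. Hence the series for $G_0$ is the series for $\Delta$ multiplied by $|H||H^2(G_0,\mu_m)|/\prod_{v\mid\infty}|H^{\Delta_v}|$. Dividing by $[H:H^\Delta]$ gives the result.
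\end{proof}

\end{document}
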